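# Exact onset of the vortex-nucleating instability in spinor Bose condensates under localized synthetic magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A localized synthetic magnetic field can nucleate vortices in the interior of a Bose-Einstein condensate. This has been observed at negative Raman detuning, and the responsible dynamical instability has been located numerically. Here we determine its onset analytically. For the lowest dressed band, at any interaction strength, we prove that exponential growth begins exactly where a deformation in one angular channel can first lower the energy at fixed angular momentum. We then prove that the instability occurs at positive detuning, where the initial state has no phase singularity, when the trap cancels the light shift. For a Raman beam of winding number $n$, the channels that can be destabilized there are exactly $1\le|q|\le2n-1$. This rule also holds for the three-component Gross-Pitaevskii equation with spin-independent interactions. In a large uniform cloud the dynamical and Landau thresholds coincide. For large $n$ we obtain the critical detuning in closed form. The critical Mach number exceeds one by a term of order $n^{-1/3}$, and the first unstable channel scales as $n^{5/6}$.

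---

Raman dressing lets neutral atoms move as if they carried charge in a magnetic field [1,2]. If one Raman beam has orbital angular momentum (OAM), the resulting spin-OAM coupling generates an azimuthal gauge potential whose profile follows the light intensity [3]. The magnetic field can then be confined to a region much smaller than the cloud.

This raises the question of when such a field makes a vortex-free superfluid unstable. Under rotation, or under an extended synthetic field, vortices enter through unstable surface modes [4,5]. Liu *et al.* [6] observed a different route, in which vortex-antivortex pairs appear near the center. They traced it to a localized quadrupole mode by numerical Bogoliubov-de Gennes (BdG) calculations and suggested that the onset occurs at an undetermined multiple of the sound speed. Their instability requires negative detuning, where it can also be read as the splitting of an imprinted doubly quantized vortex. By comparing peak flow velocities, they proposed that a beam of high winding number, with 20 as an example, could cause instability at positive detuning.

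Existing theory does not settle this proposal. Complex frequencies arise from collisions of positive- and negative-energy modes [7], and their connection with constrained energy minima was pointed out in Ref. [8]. However, colliding modes may cross without coupling. In an unbounded system the known general criterion likewise assumes a nonzero golden-rule matrix element [9]. Instabilities of supersonic regions have been studied by numerical and mode-matching methods, for multiply quantized vortices [10] and for planar synthetic gauge fields [11].

In this Letter, we prove that the coupling cannot vanish at onset. This gives an exact threshold, establishes the instability at positive detuning, and fixes the smallest winding number needed in each angular channel. All proofs are in the Supplemental Material.

We set $\hbar=m=1$ and consider spin-1 atoms with the coupling $\vec\Omega_{\rm eff}\cdot\vec F$, where

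$$
\vec\Omega_{\rm eff}=(\Omega\cos n\phi,\,-\Omega\sin n\phi,\,\delta),\qquad
\Omega(r)=\Omega_M\Big(\frac r{r_M}\Big)^{n}e^{\,n(1-r^2/r_M^2)/2}.
$$

As in Ref. [6], we first project onto the lowest dressed state $\xi$ and write $\psi=\varphi\,\xi$. The scalar $\varphi$ has interaction constant $g>0$ and feels an axisymmetric potential $U$, which includes the light shift. The loaded state $\varphi=\sqrt\rho$ has local sound speed $c=\sqrt{g\rho}$ and azimuthal velocity

$$
v(r)=\frac nr(1-\cos\beta),\qquad \cos\beta=\frac{\delta}{\sqrt{\delta^2+\Omega^2}}. \tag{1}
$$

We perturb it as $\varphi=\sqrt\rho\,e^{-i\mu t}[1+Xe^{i(q\phi-\omega t)}+Y^*e^{-i(q\phi-\omega^*t)}]$. By symmetry we may take $q\ge0$. With $x=(X,Y)$ and $\sigma={\rm diag}(1,-1)$, the BdG equation is

$$
Hx=\omega\sigma x,\qquad
H=\begin{pmatrix}h_+&c^2\\c^2&h_-\end{pmatrix},\qquad
h_\pm=\tfrac12D+c^2\pm w. \tag{2}
$$

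Here $D=-\rho^{-1}\nabla\cdot\rho\nabla+q^2/r^2$, and $w=qv/r$ is the Doppler shift. Inner products carry the weight $\rho$. The energy of the perturbation is $Q=\langle x,Hx\rangle$, and Landau instability means that $Q$ takes negative values. It is impossible if

$$
v^2\le c^2+\frac{q^2}{4r^2}\quad\text{everywhere}. \tag{3}
$$

We first consider a trapped cloud in two or three dimensions, at either sign of $\delta$. A perturbation with $\|X\|=\|Y\|$ leaves the OAM unchanged to second order. For $q\ge1$, define

$$
\mathcal E_q=\min\{Q:\ \|X\|^2=\|Y\|^2=\tfrac12\}. \tag{4}
$$

**Result 1.** *If $\mathcal E_q\ge0$, all frequencies in channel $q$ are real. Near any parameter point with $\mathcal E_q=0$, every point with $\mathcal E_q<0$ has a growing mode. Its growth rate is $(2|\mathcal E_q|/\chi)^{1/2}[1+o(1)]$, with $\chi>0$ given by Eq. (S4).*

The first statement is the familiar one [8]. The second shows that Eq. (4) locates the onset exactly, with no assumption on matrix elements.

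Next we turn to $\delta>0$, where $\xi$ and $v$ are smooth and $\rho$ is positive on the axis. The light shift would draw atoms into the beam and raise the local sound speed, so we cancel it with an added spin-independent potential. We call the trap *matched* when $U=U_0-v^2/2$, with $U_0$ a fixed harmonic or box trap. The density is then the same as in $U_0$ without light. The same device was used for planar flows in Ref. [11].

**Result 2.** *In a matched trap, for every $g>0$, $n\ge1$ and $1\le q\le2n-1$, there is a positive detuning above which channel $q$ is dynamically stable and immediately below which it has a growing mode. The channels $q=0$ and $q\ge2n$ are stable for all $\delta>0$.*

A high-order beam is therefore not required. Winding number one suffices for a dipole instability, and winding number two suffices for the quadrupole channel observed in Ref. [6].

In a finite cloud, instability can be confined to narrow windows of detuning [6,10]. To see what survives at large size, we take a matched two-dimensional disk of radius $R$ with a reflecting wall, so that $c$ is constant. Let $\delta_q$ be the Landau threshold of channel $q$ in the infinite plane. It is unique and positive for $1\le q\le2n-1$. Put $\delta_c=\max_q\delta_q$.

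**Result 3.** *For $\delta>\delta_c$, all sufficiently large disks are stable. Suppose instead that $0<\delta<\delta_q$ and that $h_-\ge0$ in the plane. Then, except possibly at a discrete set of $\delta$, all sufficiently large disks have a growing mode in channel $q$, with a rate bounded below independently of $R$. The condition $h_-\ge0$ holds in an interval below $\delta_q$. It also holds if $\max v\le\sqrt2\,c$ or $\max w\le c^2$.*

In a large cloud, the Landau threshold is thus also the dynamical threshold. Neither asymmetry nor dissipation is needed for the growth.

The threshold can be evaluated for high-order beams. Let $v_R=n/r_M$ be the recoil velocity at the intensity maximum, assume $v_R>c$, and define

$$
b=1-\frac c{v_R},\qquad \epsilon=\left[\frac{b(1+b)}{(1-b)^2\,n}\right]^{1/3}.
$$

**Result 4.** *As $n\to\infty$ at fixed $b$, the threshold, the velocity at threshold and the first unstable channel obey*

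$$
\frac{\delta_c}{\Omega_M}=\frac b{\sqrt{1-b^2}}\left[1-\frac{3\epsilon}{4b(1+b)}+o(\epsilon)\right], \tag{5}
$$

$$
\frac{v(r_M)}c=1+\frac34\epsilon+o(\epsilon),\qquad q_c=(1-b)\,n\sqrt{2\epsilon}\,[1+o(1)]. \tag{6}
$$

*For any fixed $\delta_0>0$ and large enough $n$, the growth in Result 3 occurs at all but finitely many $\delta\in[\delta_0,\delta_c)$.*

The factor multiplying the sound speed therefore tends to one. The correction comes from a balance between radial confinement and Bogoliubov dispersion, similar in spirit to the boundary-layer theory of surface modes [12]. Adding the marginal mode to the condensate with a large enough amplitude produces vortex-antivortex pairs on $q_c\propto n^{5/6}$ equally spaced rays. This last observation extrapolates a linear mode and is not a result on the nonlinear evolution.

We now return to the three-component Gross-Pitaevskii equation, Eq. (S1). The loaded state is the energy minimizer with windings $(2n,n,0)$ in the components $m_F=(1,0,-1)$.

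**Result 5.** *(a) Fix $U$ and $\delta>0$, and replace $(\delta,\Omega_M)$ by $s(\delta,\Omega_M)$. Every growing mode of Eq. (2) in a trap persists in the three-component equation for all sufficiently large $s$, and its frequency converges as $s\to\infty$. Spin-dependent interactions and a quadratic Zeeman shift are allowed.*

*(b) For spin-independent interactions and $\delta\ge0$, the channels $q=0$ and $q\ge2n$ have nonnegative energy and real frequencies. This holds for every axisymmetric trap, Raman strength, atom number and quadratic Zeeman shift.*

With Result 2, this gives a complete selection rule for spin-independent interactions. At positive detuning, channel $q$ can be made dynamically unstable if and only if $1\le|q|\le2n-1$.

Finally, we compare with Ref. [6]. Result 5(b) uses no adiabatic approximation. If the weak spin-dependent interaction of $^{87}$Rb is neglected, it forbids the quadrupole instability at $n=1$ for all $\delta\ge0$. This accounts for the observed threshold, about $-50$ Hz, lying well below the ground-state transition at $+200$ Hz.

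That experiment is not in the strong-coupling limit of Result 5(a), and we do not compute its threshold. For $\delta<0$, a spin rotation can have negative energy even when the flow is very weak (Sec. V C). This is consistent with the subsonic onset found numerically in Ref. [6], and it means that the critical velocity there should not be carried over to $\delta>0$. The proposed $n=20$ beam gives a peak velocity of $0.9$ mm/s. In a uniform cloud with the quoted sound speed of $2.7$ mm/s, Eq. (3) shows that the dressed band is then stable. With $r_M=17\ \mu$m, the regime $v_R>c$ of Eq. (5) begins at $n\approx63$.

In conclusion, we have obtained the exact onset of the dynamical instability caused by a localized synthetic magnetic field, and shown that it occurs in a state with no imprinted singularity. The proofs concern linear instability and do not describe the later vortex motion or the metastable states of Ref. [6]. They also give no numerical value for the required $s$ or for the large-$R$ growth rate, which may be very small near threshold. Estimating these two quantities is the next step toward an experiment.

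---

# Supplemental Material

## I. Dressed-band energy and its second variation

The three-component energy is

$$
E[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+\psi^\dagger(V+\vec\Omega_{\rm eff}\cdot\vec F+\omega_2F_z^2)\psi+\tfrac{g_0}2|\psi|^4+\tfrac{g_2}2|\psi^\dagger\vec F\psi|^2\Big], \tag{S1}
$$

with $g_0>0$ and $g=g_0+g_2>0$. The lowest dressed state is

$$
\xi=\Big(e^{2in\phi}\tfrac{1-\cos\beta}2,\ -e^{in\phi}\tfrac{\sin\beta}{\sqrt2},\ \tfrac{1+\cos\beta}2\Big)^{\rm T}.
$$

Substituting $\psi=\varphi\xi$ gives

$$
E=\int\Big[\tfrac12|(-i\nabla+v\hat\phi)\varphi|^2+U|\varphi|^2+\tfrac g2|\varphi|^4\Big],
$$

$$
U=V-|\vec\Omega_{\rm eff}|+\tfrac14\Big(\beta'^2+\frac{n^2\sin^2\beta}{r^2}\Big)+\omega_2\,\xi^\dagger F_z^2\xi .
$$

By a trap we mean either a harmonic potential or a smooth bounded axisymmetric container that meets the axis and has Neumann boundary conditions. A bounded smooth axisymmetric potential may be added. The space of finite-energy functions then embeds compactly in $L^2\cap L^4$.

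The energy is strictly convex in $|\varphi|^2$ for nonnegative axisymmetric $\varphi$. The axisymmetric minimizer at fixed atom number is therefore unique up to a phase. It is bounded, positive off the axis, and satisfies

$$
-\tfrac12\nabla^2\sqrt\rho+(\tfrac12v^2+U+g\rho)\sqrt\rho=\mu\sqrt\rho .
$$

Linearizing and using this equation gives Eq. (2). We define $H$ by closing its quadratic form on functions that vanish near the axis. In a trap it has compact resolvent.

Put $X=S+T$, $Y=S-T$ and $k=q/r$. Then

$$
Q=Q_0+4\,{\rm Re}\langle S,wT\rangle,\qquad Q_0=\langle S,(D+4c^2)S\rangle+\langle T,DT\rangle, \tag{S2}
$$

and the BdG equation becomes

$$
(D+4c^2)S=2(\omega-w)T,\qquad DT=2(\omega-w)S. \tag{S3}
$$

Dropping the gradients in Eq. (S2) leaves the integrand $(k^2+4c^2)|S|^2+k^2|T|^2+4kv\,{\rm Re}\,S^*T$. It is nonnegative under Eq. (3).

For an eigenvector, $Q=\omega\langle x,\sigma x\rangle$, and both $Q$ and $\langle x,\sigma x\rangle$ are real. A nonreal frequency therefore requires $Q=\langle x,\sigma x\rangle=0$. If $H\ge0$, this forces $Hx=0$, a contradiction. Nonnegative energy thus implies real frequencies. Since $H$ is real, nonreal frequencies come in conjugate pairs.

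## II. Onset of instability in a trap

### A. Proof of Result 1

We call two parameter points close when the operators $\sqrt\rho\,H\rho^{-1/2}$ differ by a small bounded operator.

For real $\omega$, let $\lambda(\omega)$ be the lowest eigenvalue of $H-\omega\sigma$. After $Y\to-Y$, the off-diagonal entries equal $-c^2$, which is negative off the axis. The Perron-Frobenius theorem for Schrödinger operators [13] then shows that $\lambda(\omega)$ is simple, and hence analytic.

The function $\lambda$ is a minimum of affine functions of $\omega$, so it is concave. Trial vectors with $X=0$ or $Y=0$ show that $\lambda\to-\infty$ as $\omega\to\pm\infty$. Let $\omega_0$ be a maximizer and $x_0$ the normalized eigenvector there.

First-order perturbation theory gives $\langle x_0,\sigma x_0\rangle=-\lambda'(\omega_0)=0$. Thus $x_0$ is admissible in Eq. (4), and $\mathcal E_q\le\lambda(\omega_0)$. Every admissible vector satisfies $Q=\langle x,(H-\omega_0\sigma)x\rangle\ge\lambda(\omega_0)$. Hence

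$$
\mathcal E_q=\max_\omega\lambda(\omega).
$$

The unit vector $\sigma x_0$ is orthogonal to $x_0$. Second-order perturbation theory gives

$$
\chi\equiv-\lambda''(\omega_0)=2\big\langle\sigma x_0,(H-\omega_0\sigma-\mathcal E_q)^{-1}\sigma x_0\big\rangle>0, \tag{S4}
$$

with the inverse taken on the orthogonal complement of $x_0$.

Suppose $\mathcal E_q\ge0$, so that $H-\omega_0\sigma\ge0$. An eigenvector with nonreal $\omega$ would satisfy $\langle x,(H-\omega_0\sigma)x\rangle=0$. It would then obey $Hx=\omega_0\sigma x$, which is impossible.

Now take a parameter point with $\mathcal E_q=0$. By Eq. (S4), $\lambda$ has a zero of order exactly two at $\omega_0$. The simple eigenvalue continues analytically to a complex disk around $\omega_0$, and it changes uniformly little on this disk at nearby parameter points [13]. By Rouché's theorem it still has two zeros there, and each is a BdG frequency.

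If $\mathcal E_q<0$, neither zero is real, because $\lambda\le\mathcal E_q$ on the real axis. Expanding about the new maximizer $\omega_1$ gives

$$
\lambda=\mathcal E_q-\tfrac12\chi(\omega-\omega_1)^2+O(|\omega-\omega_1|^3),
$$

which yields the stated rate. ∎

### B. Proof of Result 2

In a matched trap $\rho$ is independent of $\delta$ and positive on the axis. Only $w$ varies:

$$
w=\frac{qn\,\Omega^2/r^2}{\sqrt{\delta^2+\Omega^2}\,\big(\sqrt{\delta^2+\Omega^2}+\delta\big)} .
$$

This function is analytic in the supremum norm for ${\rm Re}\,\delta>0$. By Eq. (S4) and the implicit function theorem, $\mathcal E_q$ is real analytic on $\delta>0$.

As $\delta\to\infty$, $w\to0$ uniformly. For $q\ge1$ the lowest eigenvalue of $D$ is positive, so $\mathcal E_q>0$ at large $\delta$.

As $\delta\to0^+$, $w\to qn/r^2$ uniformly on compact sets off the axis. On such sets,

$$
h_-\to\frac12\Big[-\rho^{-1}\nabla\cdot\rho\nabla-\frac{q(2n-q)}{r^2}\Big]+c^2 .
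$$

For $1\le q\le2n-1$, choose a smooth compactly supported $y(t)$ with $\int y'^2dt<q(2n-q)\int y^2dt$. Any sufficiently stretched bump will do. Set $Y=y(\ln(r/r_0))$, multiplied in three dimensions by a fixed bump in $z$. The limiting value of $\langle Y,h_-Y\rangle/\|Y\|^2$ tends to $-\infty$ as $r_0\to0$.

Pair the normalized $Y$ with a fixed $X$ of equal norm supported off the axis. The remaining terms of $Q$ stay bounded. Choosing first $r_0$ and then $\delta$ small gives $\mathcal E_q<0$.

The number $\sup\{\delta:\mathcal E_q<0\}$ is therefore positive and finite. At this point $\mathcal E_q=0$, and above it $\mathcal E_q\ge0$. By analyticity, $\mathcal E_q<0$ on an interval just below it, and Result 1 applies.

For $q=0$ we have $w=0$ and $Q\ge0$. For $q\ge2n$ we have $v<n/r\le q/2r$, so Eq. (3) holds. ∎

## III. Uniform condensates

In this section $c$ is constant and $q\ge1$. Finite energy means $Q_0<\infty$.

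### A. Landau threshold

In the plane, define

$$
\mathcal K=2(D+4c^2)^{-1/2}\,w\,D^{-1/2}.
$$

Write $w=v\cdot q/r$. The operator $(q/r)D^{-1/2}$ is bounded. The operator $(D+4c^2)^{-1/2}v$ is compact, because $v$ is bounded and vanishes at infinity. Hence $\mathcal K$ is compact, and Eq. (S2) gives $\min Q/Q_0=1-\|\mathcal K\|$.

Replacing $(S,T)$ by $(|S|,-|T|)$ cannot increase $Q$ or $Q_0$. A minimizer can thus be chosen with $S\ge0\ge T$. Since $w$ decreases strictly with $\delta$ at each $r>0$, the norm $\|\mathcal K\|$ is continuous and strictly decreasing, and it tends to zero as $\delta\to\infty$. For $q\le2n-1$, the trial function of Sec. II B with $X=0$ shows that it exceeds one at small $\delta$. The equation $\|\mathcal K\|=1$ therefore has a unique solution $\delta_q>0$.

A finite-energy solution of $Hx=0$ exists only if $1$ is an eigenvalue of $\mathcal K^{\rm T}\mathcal K$. This compact family is analytic in $\delta$ and has norm below one at large $\delta$. By the analytic Fredholm theorem [13], such detunings form a discrete subset of $(0,\infty)$. This is the exceptional set in Result 3.

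At $\delta_q$ we have $H\ge0$, and so $h_-\ge0$. The essential spectrum of $h_-$ starts at $c^2$. If $h_-Y=0$, then $(0,Y)$ is a null vector of the nonnegative form $Q$. The first row of $Hx=0$ then gives $Y=0$. Hence $h_-$ has a strictly positive lower bound at $\delta_q$, and it remains positive in an interval below $\delta_q$.

The other two sufficient conditions in Result 3 follow from $h_-\ge c^2+k^2/2-kv$. The right side is at least $c^2-v^2/2$ and at least $c^2-w$.

### B. Absence of bound modes in the phonon continuum

**Lemma.** *If $h_-\ge0$, Eq. (2) in the plane has no nonzero finite-energy solution with real $\omega\ne0$ and $Q\le0$.*

For the unit vortex without a gauge field, embedded eigenvalues in the symmetric channel were excluded in Ref. [14]. The following argument is adapted to the present operator.

*Proof.* Taking the real or imaginary part, we may assume that the solution is real. At large $r$, the vector $y=\sqrt r\,(X,Y)$ obeys

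$$
y''=[2M+O(r^{-2})]\,y,\qquad M=\begin{pmatrix}c^2-\omega&c^2\\c^2&c^2+\omega\end{pmatrix}.
$$

The eigenvalues of $M$ are $c^2\pm\sqrt{c^4+\omega^2}$, one positive and one negative. Levinson's theorem [15] states that an integrable perturbation of a constant system with distinct characteristic roots has a basis of solutions asymptotic to the unperturbed ones. Here one solution grows, one decays and two oscillate.

Neither eigenvector of $M$ is proportional to $(1,-1)$ when $\omega\ne0$. The condition $S\in L^2$ therefore leaves only the decaying solution. Its eigenvector has two positive entries. After an overall change of sign, $X$ and $Y$ are both positive at large $r$, and they decay exponentially.

We now have $\omega(\|X\|^2-\|Y\|^2)=Q\le0$. If $\omega<0$, then $\|X\|\ge\|Y\|$, and the first BdG equation gives

$$
\omega\|X\|^2=\langle X,(\tfrac12D+w)X\rangle+c^2(\|X\|^2+\langle X,Y\rangle)>0,
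$$

a contradiction. Hence $\omega>0$ and $\|X\|\le\|Y\|$. The second equation gives

$$
\omega\|Y\|^2=-\langle Y,h_-Y\rangle-c^2\langle X,Y\rangle\le c^2\|Y\|^2 .
$$

Thus $0<\omega\le c^2$, and both $h_+-\omega$ and $h_-+\omega$ are nonnegative.

Let $r_1$ be the largest zero of $XY$, or $r_1=0$ if there is none. Suppose that $X(r_1)=0$ or $r_1=0$. Let $\tilde X$ equal $X$ for $r>r_1$ and zero elsewhere. Testing the first BdG equation with $\tilde X$ gives

$$
0=\langle\tilde X,(h_+-\omega)\tilde X\rangle+c^2\langle\tilde X,Y\rangle>0 .
$$

If instead $Y(r_1)=0$, the second equation gives the same contradiction. ∎

### C. Proof of Result 3

We begin with a compactness statement. Consider vectors $(S_j,T_j)$ on disks of radii $R_j\to\infty$, with $Q_0=1$ and $Q\le0$. Then $4\,{\rm Re}\langle S_j,wT_j\rangle\le-1$.

The region $r>L$ contributes at most $c^{-1}\sup_{r>L}v$ to this quantity in absolute value, since $4c\|S_j\|\,\|kT_j\|\le Q_0$. This bound tends to zero as $L\to\infty$. On $r<L$, a subsequence converges weakly in $H^1$ and strongly in $L^2$. A diagonal subsequence therefore has a limit $(S,T)$ in the plane with

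$$
Q_0\le1,\qquad 4\,{\rm Re}\langle S,wT\rangle\le-1 . \tag{S5}
$$

In particular, $S\ne0$ and $Q\le0$.

If $\delta>\delta_c$, no such limit exists. All large disks then have $Q>0$ in each of the finitely many channels $1\le q\le2n-1$. The other channels are stable by Eq. (3).

Now let $\delta<\delta_q$. Compactly supported functions are dense in the energy space, so $Q$ takes negative values in every large disk. Each such disk has a BdG eigenvector with $Q\le0$. This is immediate if $H$ has a kernel.

Otherwise, $Q$ is a nondegenerate form with a finite number $p\ge1$ of negative directions, and it makes the energy space a Pontryagin space. Pontryagin's theorem [16] states that a bounded operator symmetric in such a form has a $p$-dimensional invariant subspace on which the form is nonpositive. We apply it to the injective operator $H^{-1}\sigma$. Any eigenvector in that subspace is a BdG eigenvector with $Q\le0$.

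Suppose that the largest growth rate tends to zero along a sequence $R_j\to\infty$. Choose these eigenvectors, with frequencies $\omega_j$, and pass to the limit (S5). Test the equation $DT_j+2wS_j=2\omega_jS_j$ against a fixed smooth, compactly supported function that is not orthogonal to $S$. This shows that $\omega_j$ is bounded.

A subsequence of $\omega_j$ thus converges to a real $\omega$. The limit solves Eq. (S3) with finite energy and $Q\le0$. The case $\omega=0$ is excluded outside the discrete set of Sec. III A. The case $\omega\ne0$ is excluded by the Lemma. The largest growth rate therefore has a positive lower limit as $R\to\infty$. ∎

## IV. Critical detuning for high-order beams

By scaling, we may fix $c$, $v_R$ and $\Omega_M$ and set $r_M=n/v_R$. Parametrize the detuning by

$$
v(r_M)^2=c^2(1+a\epsilon),\qquad 1\le a\le2 .
$$

Then $\cos\beta(r_M)=b+O(\epsilon)$. Equation (1) gives

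$$
\frac{d\ln v}{d\ln r}=-1+n\Big(1-\frac{r^2}{r_M^2}\Big)\cos\beta\,(1+\cos\beta). \tag{S6}
$$

Since $\cos\beta(r)\ge\cos\beta(r_M)$, the velocity increases for $r/r_M<1-O(1/n)$ and decreases for $r>r_M$. Introduce

$$
r=r_M+d\,\zeta,\qquad d^2=\frac{\epsilon\,r_M^2}{2nb(1+b)},\qquad q=\kappa\,c\,r_M\sqrt{2\epsilon}.
$$

The ratio $d/r_M$ is of order $\epsilon^2$, which is large compared with $1/n$ and small compared with $\epsilon$. On any fixed window $|\zeta|\le Z$, integration of Eq. (S6) gives, uniformly,

$$
v^2=c^2[1+\epsilon(a-\zeta^2)+o(\epsilon)],\qquad k^2=2c^2\epsilon\kappa^2[1+o(1)].
$$

For $Z\ge2$ and large $n$, monotonicity implies $v<c$ outside the window.

For a lower bound on $Q$, drop $|S'|^2$ in Eq. (S2) and minimize over $S$ pointwise. Omitting the constant factor $2\pi\rho$,

$$
Q\ge\int\Big[|T'|^2+k^2\Big(1-\frac{v^2}{c^2+k^2/4}\Big)|T|^2\Big]r\,dr. \tag{S7}
$$

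The integrand is nonnegative outside the window. For $\kappa\ge3$ it is also nonnegative inside. For $\kappa\le3$ we use the identity $2c^2d^2\epsilon^2=1$. The window then contributes $r_M/d$ times

$$
\int_{-Z}^{Z}\Big[(1+o(1))|T_\zeta|^2+\kappa^2\Big(\zeta^2-a+\frac{\kappa^2}2+o(1)\Big)|T|^2\Big]d\zeta. \tag{S8}
$$

On the whole line, the limiting form is a harmonic oscillator with lowest eigenvalue

$$
\kappa^2\,[f(\kappa)-a],\qquad f(\kappa)=\frac1\kappa+\frac{\kappa^2}2 .
$$

The lowest eigenvalue on $[-Z,Z]$ with free ends converges to this value as $Z\to\infty$, uniformly for $1/4\le\kappa\le3$.

For $\kappa<1/4$, discard the term $\kappa^2/2$ and multiply the gradient term by $16\kappa^2<1$. What remains is $16\kappa^2$ times an oscillator with lowest eigenvalue $1/4-a/16>0$. Consequently, for any fixed $\theta>0$ and all large $n$, every channel with $f(\kappa)>a+\theta$ has positive energy.

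For the opposite bound, take $T$ to be the oscillator ground state with a smooth cutoff at large $|\zeta|$, and set $S=-2kvT/(k^2+4c^2)$. The only term omitted from Eq. (S7) is $|S'|^2$, which adds $O(\epsilon)$ to Eq. (S8). Every channel with $f(\kappa)<a-\theta$ therefore has negative energy at large $n$.

The function $f$ has its unique minimum $3/2$ at $\kappa=1$. The spacing of the allowed values of $\kappa$ tends to zero. At threshold, therefore, $a\to3/2$ and $\kappa\to1$. Since $cr_M=(1-b)n$, this proves Eq. (6). It also gives

$$
\cos\beta(r_M)=b-\tfrac34(1-b)\epsilon+o(\epsilon),
$$

and $\delta=\Omega_M\cot\beta(r_M)$ then yields Eq. (5).

Finally, fix $\delta_0>0$. Equation (S6), with $-1$ replaced by $-2$, shows that $w$ peaks at $r/r_M=1-O(1/n)$, uniformly for $\delta\ge\delta_0$. In channel $q_c$,

$$
\max w\le\frac{q_cv_R}{r_M}[1+o(1)]=O(\sqrt\epsilon)<c^2 .
$$

Result 3 thus applies throughout $[\delta_0,\delta_c)$, apart from finitely many points. ∎

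## V. The three-component equation

### A. Strong Raman coupling

With $U$ fixed, the energy has the form

$$
E_s=E_0+s\int\psi^\dagger\Pi\psi,\qquad \Pi=\vec\Omega_{\rm eff}\cdot\vec F+|\vec\Omega_{\rm eff}|\ge\delta\,(1-\xi\xi^\dagger).
$$

Here $E_0$ is independent of $s$, and $\Pi\xi=0$. Let $\psi_s$ be any minimizer with windings $(2n,n,0)$ and atom number $N$.

Comparison with $\sqrt\rho\,\xi$ bounds both the energy norm of $\psi_s$ and $s\int\psi_s^\dagger\Pi\psi_s$. Every weak limit is therefore of the form $\varphi\xi$, with $\varphi$ an axisymmetric minimizer of the dressed energy. By uniqueness and compact embedding, after fixing phases, $\psi_s\to\sqrt\rho\,\xi$ in $\mathcal Y=L^2\cap L^4$. The total and interaction energies converge. Their sum is $N\mu_s$, so $\mu_s\to\mu$.

In channel $q$, write the six-component operator $H_s-\omega\sigma$ as $A_s+B_s(\omega)$. The operator $A_s$ contains the kinetic energy, the confining potential, $s\Pi$ and a constant that makes it positive. The operator $B_s$ contains bounded potentials and terms quadratic in $\psi_s$. By Hölder's inequality, $B_s(\omega):\mathcal Y\to\mathcal Y^*$ converges in norm, locally uniformly in $\omega$.

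Let $A_\infty^{-1}$ be the inverse of the form of $A_s$ restricted to the dressed subspace. This restriction does not depend on $s$. We claim that $A_s^{-1}\to A_\infty^{-1}$ in norm as maps $\mathcal Y^*\to\mathcal Y$.

Take $f_s$ converging weakly to $f$ in $\mathcal Y^*$, and put $x_s=A_s^{-1}f_s$. Both the energy norm of $x_s$ and $s\langle x_s,\Pi x_s\rangle$ are bounded. Any weak limit lies in the dressed subspace, and testing against dressed vectors identifies it as $A_\infty^{-1}f$. Compact embedding makes the convergence strong in $\mathcal Y$. The same holds for $A_\infty^{-1}f_s$. Since $\mathcal Y^*$ is reflexive, the claim follows.

The analytic families $1+A_s^{-1}B_s(\omega)$, each of the form identity plus compact, therefore converge in norm. The Hessian restricted to the dressed subspace is $H$. Hence the limit fails to be invertible exactly at the eigenvalues of Eq. (2). These are isolated, because $\sigma H$ is a bounded perturbation of a self-adjoint operator with compact resolvent.

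We now use the operator Rouché theorem [17]. If such a family is invertible on a circle but not at some point inside, then every such family sufficiently close to it on the circle is also noninvertible somewhere inside. A small circle around a nonreal eigenvalue gives Result 5(a). ∎

### B. Channels that are stable at nonnegative detuning

Set $g_2=0$. The minimizer can be written as $(G_1e^{2in\phi},-G_0e^{in\phi},G_{-1})$, with all $G_{m}>0$ off the axis. After removing these phases, define

$$
L_\ell=-\tfrac12\nabla^2+\frac{[\ell+n(F_z+1)]^2}{2r^2}+V+g_0|G|^2-\mu+\delta F_z+\omega_2F_z^2-\Omega F_x ,
$$

acting on functions of $(r,z)$. Its off-diagonal entries are nonpositive, and $L_0G=0$ with $G$ positive. Hence $G$ is its ground state at $\ell=0$, and $L_0\ge0$. With unweighted inner products, the energy in channel $q$ is

$$
Q=\langle X,L_qX\rangle+\langle Y,L_{-q}Y\rangle+g_0\int|G\cdot(X+Y)|^2 .
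$$

For $q\ge0$ we have $L_q\ge L_0\ge0$, which settles $q=0$. It remains to show that $L_{-q}\ge0$ for $q\ge2n$. For a scalar vortex, the analogous bound follows from the centrifugal term alone [18]. Here we also need a two-point rearrangement of the spin components.

Given a real vector $y$, put

$$
u_{-1}=\max(|y_1|,|y_{-1}|),\qquad u_0=|y_0|,\qquad u_1=\min(|y_1|,|y_{-1}|).
$$

This preserves the sum of the squared gradients, the total density and the quadratic Zeeman term. It does not increase the Raman term $-\sqrt2\,\Omega\,y_0(y_1+y_{-1})$. For $\delta\ge0$, it does not increase $\delta(y_1^2-y_{-1}^2)$. For $q\ge2n$, the centrifugal terms obey

$$
(2n-q)^2y_1^2+(n-q)^2y_0^2+q^2y_{-1}^2\ \ge\ 4n^2u_1^2+n^2u_0^2 .
$$

Therefore $\langle y,L_{-q}y\rangle\ge\langle u,L_0u\rangle\ge0$. Thus $Q\ge0$, and all frequencies are real by the argument of Sec. I. This proves Result 5(b). ∎

### C. Negative detuning

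The energy bound of Result 5(b) does not extend below $\delta=0$. Take $g_2=\omega_2=0$, and rotate the components $m_F=\pm1$ into each other by a constant angle $\alpha$. To first order, this perturbation lies in channel $|q|=2n$. It preserves the density and the kinetic energy.

Let $N_{m}$ be the spin populations and $E_R<0$ the Raman energy. Cross terms vanish on angular integration, so

$$
\Delta E=\delta(N_1-N_{-1})(\cos2\alpha-1)+E_R(\cos\alpha-1)
=\alpha^2\big[2\delta(N_{-1}-N_1)+\tfrac12|E_R|\big]+O(\alpha^4).
$$

Fix $\delta<0$ with $|\delta|$ small compared with the centrifugal gaps of the $m_F=0$ and $m_F=1$ components. As $\Omega_M\to0$, the minimizer tends to the pure $m_F=-1$ ground state. Then $N_1$, $E_R$ and the kinetic energy of the flow all tend to zero, while the bracket tends to $2\delta N<0$. Negative-energy modes therefore exist for arbitrarily weak flow, at any interaction strength.
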